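\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{obs}[theorem]{Observation}
\newenvironment{restated}[1]{\par\medskip\noindent\textbf{Theorem~\ref{#1} (restated).}\itshape}{\par\medskip}
\newcommand{\head}[1]{\par\medskip\noindent\textbf{#1}}
\newcommand{\Ff}{\mathcal F}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Tt}{\mathcal T}
\newcommand{\tD}{\mathsf D}
\newcommand{\tC}{\mathsf C}
\newcommand{\tN}{\mathsf N}

\title{Hitting Set for hypergraphs with small projections:\\ a complete classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A set system is an $(\alpha,\beta)$-system if its projection on any $\alpha$ elements has at most $\beta$ members. This scale refines the VC-dimension. Bringmann, Kozma, Moran, and Narayanaswamy proved that Hitting Set is $W[1]$-hard at VC-dimension $2$ and left three questions. Is the problem $W[2]$-hard at bounded VC-dimension? Is it fixed-parameter tractable on $(3,6)$-systems? What is its complexity for general $\alpha$ and $\beta$? We answer all three.

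We show that Hitting Set belongs to $W[1]$ for every fixed VC-dimension. Thus, forbidding any one pattern in the incidence matrix moves the problem from $W[2]$ down to $W[1]$. If the VC-dimension may grow with the solution size, however slowly, the problem stays $W[2]$-complete.

We then determine the complexity for every pair $(\alpha,\beta)$. Polynomial-time solvability ends at $\beta=5\alpha/3$, and fixed-parameter tractability ends at $\beta=2\alpha$. The second boundary has an exception: $(\alpha,2\alpha)$-systems are fixed-parameter tractable for all $\alpha\ge4$, whereas $(3,6)$-systems are $W[1]$-complete.
\end{abstract}

\section{Introduction}

A \emph{set system} $\Ff=(X,\Cc)$ consists of a finite set $X$ and a family $\Cc$ of subsets of $X$. In the Hitting Set problem we are given $\Ff$ and an integer $k$, and we look for at most $k$ elements that together meet every member of $\Cc$. The \emph{projection} of $\Ff$ on $A\subseteq X$ is $PR_\Ff(A)=\{B\cap A\mid B\in\Cc\}$. The set $A$ is \emph{shattered} if its projection has $2^{|A|}$ members, and the \emph{VC-dimension} $VC(\Ff)$ is the largest size of a shattered set. For positive integers $\alpha,\beta$, we call $\Ff$ an \emph{$(\alpha,\beta)$-system} if $|PR_\Ff(A)|\le\beta$ whenever $|A|\le\alpha$. VC-dimension less than $\alpha$ is the case $\beta=2^\alpha-1$.

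\head{Hitting Set and parameterized complexity.}
A problem is \emph{fixed-parameter tractable} (FPT) if it can be solved in time $f(k)\cdot n^{O(1)}$ for a computable $f$. Our parameter is always the solution size. Clique is complete for the class $W[1]$, and Hitting Set is complete for the presumably larger class $W[2]$; see~\cite{FG}. Informally, a clique can be verified by $\binom k2$ table lookups, while a hitting set has to be checked against all of $\Cc$.

For some geometric instances this difference disappears. Dominating Set is in $W[1]$ on unit square graphs~\cite{Marx} and on $2$-interval graphs~\cite{FHRV}. De Berg, Kisfaludi-Bak, and Woeginger~\cite{BKW} extended this to intersection graphs of semi-algebraic sets of constant complexity. Their proof cuts an arrangement into cells that are each defined by a constant number of objects, and looks up the number of points in each cell.

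\head{Hitting Set and VC-dimension.}
At bounded VC-dimension, a hitting set of size $O(\tau\log\tau)$ can be found in polynomial time, where $\tau$ is the optimum~\cite{BG}. Bringmann, Kozma, Moran, and Narayanaswamy~\cite{BKMN} studied the exact problem. They showed that it is $W[1]$-hard at VC-dimension $2$, that is, on $(3,7)$-systems. They also showed that it is NP-hard on $(3,6)$-systems and in P on $(3,5)$-systems. They asked for the parameterized complexity of $(3,6)$-systems, for a classification of all pairs $(\alpha,\beta)$, and whether bounded VC-dimension allows $W[2]$-hardness.

\head{Our results.}
We give the full classification. Table~\ref{tab} lists its first cases.

\begin{theorem}\label{thm:main}
For fixed $\alpha,\beta\ge1$, Hitting Set on $(\alpha,\beta)$-systems is
\begin{enumerate}
\item in P, if $\beta\le5\alpha/3$;
\item NP-complete and FPT, if $\alpha\ge4$ and $5\alpha/3<\beta\le2\alpha$;
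\item $W[1]$-complete, if $2\alpha<\beta<2^\alpha$ or $(\alpha,\beta)=(3,6)$;
\item $W[2]$-complete, if $\beta\ge2^\alpha$.
\end{enumerate}
\end{theorem}

\begin{table}[t]
\centering
\begin{tabular}{|c|c|c|c|c|}\hline
$\alpha$ & P & NP-complete, FPT & $W[1]$-complete & $W[2]$-complete\\\hline
2 & $\le3$ & none & none & $\ge4$\\
3 & $\le5$ & none & 6--7 & $\ge8$\\
4 & $\le6$ & 7--8 & 9--15 & $\ge16$\\
5 & $\le8$ & 9--10 & 11--31 & $\ge32$\\
6 & $\le10$ & 11--12 & 13--63 & $\ge64$\\\hline
\end{tabular}
\caption{The values of $\beta$ in each case of Theorem~\ref{thm:main}.}\label{tab}
\end{table}

Every pair $(\alpha,\beta)$ falls under exactly one case. The last case is the unrestricted problem. The others follow from Theorems~\ref{thm:w1}, \ref{thm:hard}, \ref{thm:p}, and~\ref{thm:fpt} below. The first of these, proved in \S\,\ref{sec:w1}, shows that membership in $W[1]$ requires no geometry.

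\begin{theorem}\label{thm:w1}
For every fixed $d$, Hitting Set on set systems of VC-dimension at most $d$ is in $W[1]$.
\end{theorem}

So the problem is not $W[2]$-hard, unless $W[1]=W[2]$. The theorem applies to every class that is closed under deleting sets and elements, except the class of all set systems, since every other such class has bounded VC-dimension. It applies to Set Cover, since the dual of a system of VC-dimension $d$ has VC-dimension less than $2^{d+1}$. It also contains the geometric membership results above. The assumption that $d$ is constant cannot be weakened, as we show in Appendix~\ref{app}.

\begin{theorem}\label{thm:w2}
For every computable, nondecreasing, unbounded function $g$, Hitting Set on instances with $VC(\Ff)\le g(k)$ is $W[2]$-hard.
\end{theorem}

The two lower boundaries are located in \S\,\ref{sec:hard}, \S\,\ref{sec:p}, and \S\,\ref{sec:fpt}.

\begin{theorem}\label{thm:hard}
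Hitting Set is $W[1]$-hard on $(3,6)$-systems, and on $(\alpha,2\alpha+1)$-systems for every $\alpha$.
\end{theorem}

\begin{theorem}\label{thm:p}
Hitting Set on $(\alpha,\beta)$-systems is in P if $\beta\le5\alpha/3$, and NP-hard otherwise.
\end{theorem}

\begin{theorem}\label{thm:fpt}
For every $\alpha\ge4$, Hitting Set on $(\alpha,2\alpha)$-systems is FPT.
\end{theorem}

Theorem~\ref{thm:fpt} has the longest proof. We turn the instance into a graph of local constraints and repeatedly try to find many different solutions to small parts of this graph. A failure tells us something new about an optimal solution. If we never fail, the local solutions can be spliced into a global one.

\head{Open questions.}
The dependence on $k$ in Theorem~\ref{thm:fpt} is very large, partly because we use Ramsey's theorem. Is there a single-exponential algorithm, or a polynomial kernel? It would also be interesting to find the lower boundaries for Set Cover on $(\alpha,\beta)$-systems.

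\head{Related work.}
Hitting Set is FPT when the incidence graph excludes a semi-ladder~\cite{FPST,Gui}. This does not cover $(\alpha,2\alpha)$-systems, which contain semi-ladders of every order. Related excluded patterns are studied in~\cite{CMR,DMS}. For parameterized approximation at bounded VC-dimension, see~\cite{BKL,KSSU}. The number of sets in an $(\alpha,\beta)$-system is studied in~\cite{CGN,BuG}.

\head{Notation.}
We work with the incidence matrix, so members of $\Cc$ are \emph{rows} and elements of $X$ are \emph{columns}. A column is viewed as the set of rows in which it has a $1$. A hitting set is then a \emph{cover} of the rows by columns, and $\tau$ is the minimum size of a cover. We assume that a cover exists and write $n=|X|+|\Cc|$.

A tuple of columns \emph{realizes} a $0/1$ pattern on a set $R$ of rows if some row of $R$ shows this pattern. If $R$ is not mentioned, it is the set of all rows. The rows showing the same pattern on a set $A$ of columns form a \emph{cell} of $A$, and $\pi(A)=|PR_\Ff(A)|$ is the number of cells. The \emph{trace} of a column $x$ on $R$ is $x\cap R$. The column \emph{splits} $R$ if its trace is neither $\emptyset$ nor $R$. Deleting rows or columns preserves $(\alpha,\beta)$-systems; rows that become equal are merged. Hidden constants may depend on $\alpha$ and $d$.

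\section{Hitting Set with bounded VC-dimension is in $W[1]$}\label{sec:w1}

\begin{restated}{thm:w1}
For every fixed $d$, Hitting Set on set systems of VC-dimension at most $d$ is in $W[1]$.
\end{restated}

We reduce to Clique. We may assume $k>d$, and we represent solutions by tuples $x=(x_1,\dots,x_k)$ of columns, with repetitions allowed. For $J\subseteq[k]$, let $x_J$ be the corresponding subtuple, and let $\nu(x_J)$ be the number of rows that lie in all of its columns. In particular $\nu(x_\emptyset)=|\Cc|$.

\subsection{Short inclusion--exclusion formulas}

A \emph{profile} $\varphi$ assigns a pattern $\varphi_I\in\{0,1\}^I$ to each $I\subseteq[k]$ of size $d+1$. The tuple $x$ \emph{obeys} $\varphi$ if, for every such $I$, the subtuple $x_I$ does not realize $\varphi_I$. Since the VC-dimension is at most $d$, every tuple obeys some profile.

The next lemma uses the degree reduction from the algebraic proofs of the Sauer--Shelah lemma by Gurvits~\cite{Gur} and Smolensky~\cite{Smo}. What matters for us is that the coefficients depend only on the profile.

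\begin{lemma}\label{lem:ie}
From a profile $\varphi$ one can compute integers $c_J$, for $J\subseteq[k]$ with $|J|\le d$, such that every tuple $x$ obeying $\varphi$ leaves exactly $\sum_Jc_J\,\nu(x_J)$ rows uncovered.
\end{lemma}

\begin{proof}
Write $z^J=\prod_{j\in J}z_j$, and for $|I|=d+1$ put
\[
p_I(z)=\prod_{i\in I:\ \varphi_I(i)=1}z_i\prod_{i\in I:\ \varphi_I(i)=0}(z_i-1).
\]
If $x$ obeys $\varphi$, then $p_I$ vanishes on every pattern realized by $x$. Start with the polynomial $\prod_{i\in[k]}(1-z_i)$. As long as it has a monomial $z^J$ with $|J|>d$, choose $I\subseteq J$ of size $d+1$ and replace $z^J$ by $z^{J\setminus I}(z^I-p_I)$. The replacement is multilinear, has smaller degree, and takes the same values on realized patterns. We end with a polynomial $\sum_{|J|\le d}c_Jz^J$. Its value is $1$ on the pattern of an uncovered row and $0$ on the pattern of a covered row. Summing over all rows proves the lemma.
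\end{proof}

\subsection{Construction of the graph}

Fix a profile $\varphi$. Let $J_1,\dots,J_q$ be all subsets of $[k]$ of size at most $d+1$. Put $c_J=0$ for $|J|=d+1$, and $w=|\Cc|\sum_J|c_J|$. The vertices of the graph $G_\varphi$ are the quadruples $(a,u,s,s')$, with $a\in[q]$, $u\in X^{J_a}$, and integers $s,s'\in[-w,w]$, that satisfy the following conditions:
\begin{itemize}
\item $s'=s+c_{J_a}\nu(u)$;
\item $s=0$ if $a=1$, and $s'=0$ if $a=q$;
\item if $|J_a|=d+1$, then $u$ does not realize $\varphi_{J_a}$.
\end{itemize}
For $a<b$, we join $(a,u,s,s')$ to $(b,v,t,t')$ if $u$ and $v$ agree on $J_a\cap J_b$ and, in case $b=a+1$, also $s'=t$.

A $q$-clique of $G_\varphi$ is exactly a tuple $x$ that obeys $\varphi$ and has $\sum_Jc_J\nu(x_J)=0$, together with the partial sums. By Lemma~\ref{lem:ie}, the disjoint union of all $G_\varphi$ has a $q$-clique if and only if $\tau\le k$. This graph can be built in time $f(k)\cdot n^{O(1)}$, which proves Theorem~\ref{thm:w1}.

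\medskip\noindent\emph{Note.} Replacing the condition $s'=0$ by an upper bound on $s'$ gives the same result for the partial version, in which a prescribed number of sets may be missed.

\subsection{Beating exhaustive search}

A recent preprint of Fischer~\cite{Fis} shows that for all constants $t>h\ge3$ there is an $\varepsilon>0$ such that a $t$-clique in an $N$-vertex $h$-uniform hypergraph can be detected in time $O(N^{t-\varepsilon})$. We use this result only in the following corollary, where we allow randomized algorithms.

\begin{corollary}
For every $d$ there is a $\delta>0$ such that Hitting Set at VC-dimension at most $d$ can be solved in time $f(k)\cdot|X|^{(1-\delta)k}\cdot n^{O(1)}$.
\end{corollary}

\begin{proof}
Assume $d\ge2$, and divide $[k]$ into $t=d+2$ groups of nearly equal size. Assign each $J_a$ to a group that it avoids. Try all profiles, and all integers $w_1,\dots,w_t\in[-w,w]$ with sum $0$.

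For each choice, form a $t$-partite $(t-1)$-uniform hypergraph whose vertices are the assignments of columns to a group. Assignments to all groups but the $g$-th form an edge if they obey $\varphi$ on the sets assigned to $g$, and the terms $c_J\nu(x_J)$ of these sets add up to $w_g$. By Lemma~\ref{lem:ie}, one of these hypergraphs has a $t$-clique if and only if $\tau\le k$. Each has $N=O(|X|^{k/t+1})$ vertices and is built in time $f(k)N^{t-1}n^{O(1)}$. Hence $\delta=\min(\varepsilon,1)/t$ works.
\end{proof}

\section{Hitting Set on $(3,6)$- and $(\alpha,2\alpha+1)$-systems is $W[1]$-hard}\label{sec:hard}

\begin{restated}{thm:hard}
Hitting Set is $W[1]$-hard on $(3,6)$-systems, and on $(\alpha,2\alpha+1)$-systems for every $\alpha$.
\end{restated}

Both reductions start from the $W[1]$-hard Multicolored Clique problem~\cite{FHRV}. Its input is a graph with $t\ge4$ vertex classes $V_1,\dots,V_t$, each identified with $[m]$. It asks for a clique with one vertex in each class.

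\subsection{Rings}

The following gadget transmits a value by a cycle of inequalities, as is done in~\cite{BKMN}. A \emph{ring} of length $L\ge4$ has rows $(\ell,p)$ for $\ell\in\mathbb Z_L$ and $0\le p\le2m$, arranged cyclically in lexicographic order. The rows with first coordinate $\ell$ form \emph{window} $\ell$. Some windows are designated as \emph{ports}. If $\ell$ is a port and $v\in[m]$, we call $(\ell,2v)$ its \emph{slot} $v$.

For $\ell\in\mathbb Z_L$ and $v\in[m]$, the \emph{arc} of group $\ell$ and value $v$ is the column
\[
\{(\ell,p)\mid p>2v\}\cup\{(\ell+1,p)\mid p\le2v\},
\]
from which $(\ell+1,2v)$ is removed if $\ell+1$ is a port. Columns other than its own arcs will meet a ring only in slots.

\begin{obs}\label{obs:ring}
A cover contains an arc from each group. If it contains exactly $L$ arcs of the ring, they all have the same value $v$. The $L$ arcs of value $v$ cover all rows of the ring except slot $v$ of each port. Any $a$ arcs of the ring, $1\le a<L$, realize at most $2a-1$ nonzero patterns.
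\end{obs}

\begin{proof}
Only group $\ell$ covers the row $(\ell+1,0)$. Suppose that one arc is chosen from each group $\ell$, of value $v_\ell$. If $v_{\ell-1}<v_\ell$, then the row $(\ell,2v_\ell-1)$, which is not a slot, is uncovered. So $v_{\ell-1}\ge v_\ell$ all around the ring, and the values are equal. The third claim holds by definition. Finally, fewer than $L$ arcs miss some row, so they are intervals of a linear order. Their $2a$ boundaries enclose at most $2a-1$ segments.
\end{proof}

\subsection{$(\alpha,2\alpha+1)$-systems}

For each class $V_i$, take a ring of length $L=(t-1)(\alpha+1)$. Its ports are the multiples of $\alpha+1$, named $P_{ij}$ for $j\ne i$. For $i<j$ add a new row $z_{ij}$. For each edge $uv$ with $u\in V_i$ and $v\in V_j$, add an \emph{edge column} consisting of $z_{ij}$, slot $u$ of $P_{ij}$, and slot $v$ of $P_{ji}$. Set $k=tL+\binom t2$.

A cover of size $k$ has exactly one arc per group and one edge column per pair $i<j$. By Observation~\ref{obs:ring}, each ring selects a vertex, and the edge column of a pair must join the two selected vertices. Conversely, a clique gives a cover of this form.

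Let $A$ be a set of at most $\alpha$ columns. A \emph{run} is a maximal sequence of consecutive groups of a ring that all contain arcs of $A$. Different runs occupy different windows. A run occupies at most $\alpha+1$ consecutive windows, and thus at most one port. For each pair $i<j$, form a cluster from its edge columns in $A$ and the arcs of $A$ in runs that occupy $P_{ij}$ or $P_{ji}$. Each remaining run is a cluster by itself.

Columns of different clusters are disjoint. It therefore suffices to show that a cluster with $a$ arcs and $e$ edge columns realizes at most $2(a+e)$ nonzero patterns. Its edge columns contain at most $2e+1$ rows. If $a\ge1$, the other rows show at most $2a-1$ nonzero patterns, and we are done. If $a=0$, then either two edge columns share a slot, or the two slots of each edge column show the same pattern. Both cases give at most $2e$ nonzero patterns. Hence $\pi(A)\le2\alpha+1$.

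\subsection{$(3,6)$-systems}

The rows $z_{ij}$ create a seventh pattern on some triples, so we now force the edge columns by the budget alone. For each ordered pair $i\ne j$, take a ring $Q_{ij}$ of length $4$ with two ports, a \emph{vertex port} and an \emph{edge port}. We add two kinds of columns.
\begin{itemize}
\item For $u\in V_i$, the \emph{vertex column} of $u$ consists of slot $u$ of the vertex port of $Q_{ij}$, for all $j\ne i$.
\item For an edge $uv$ with $u\in V_i$ and $v\in V_j$, the \emph{edge column} of $uv$ consists of slot $u$ of the edge port of $Q_{ij}$ and slot $v$ of the edge port of $Q_{ji}$.
\end{itemize}
Set $k=9\binom t2+t$. A clique yields a cover of size $k$: take its vertex and edge columns and the four matching arcs in each ring.

Conversely, consider a cover of size at most $k$. The \emph{cost} of a pair $\{i,j\}$ is the number of chosen arcs in $Q_{ij}$ and $Q_{ji}$, plus the number of chosen edge columns of this pair. A ring with only four chosen arcs needs both an edge column and a vertex column. Hence every pair costs at least $9$. If it costs exactly $9$, then both rings have four arcs, and the cover contains the columns of $uv$, $u$, and $v$ for some edge $uv$ between $V_i$ and $V_j$.

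Suppose that $z$ classes have no chosen vertex column. Then at least $z(t-1)/2$ pairs cost $10$ or more, so
\[
k\ge9\tbinom t2+z(t-1)/2+(t-z).
\]
As $t\ge4$, this forces $z=0$. The budget now allows exactly one vertex column per class and cost $9$ per pair. The chosen vertices thus form a clique.

It remains to count the patterns on three columns. If two of them are disjoint, these two have at most three cells, and the third column at most doubles this number. If one is an edge column, it has only two rows and splits at most two of the at most four cells of the others. Three arcs of one ring are handled by Observation~\ref{obs:ring}. The only case left is two arcs of one ring and a vertex column. The vertex column has at most one row in that ring, so it splits at most one cell besides the cell $00$. In all cases there are at most six patterns. This proves Theorem~\ref{thm:hard}.

\section{Classes of Hitting Set solvable in polynomial time}\label{sec:p}

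We first describe a preprocessing procedure for $\beta\le2\alpha$. It is used again in \S\,\ref{sec:fpt}.

\subsection{Preprocessing}

Put $\Delta=2\alpha\cdot2^{\alpha4^\alpha}$.

\begin{lemma}\label{lem:pre}
Let $\Ff$ be an $(\alpha,\beta)$-system with $\beta\le2\alpha$ and $\tau>\alpha$. Let $A$ be a set of at most $\alpha$ columns such that
\begin{equation}\label{eq:rich}
\pi(A)+2(\alpha-|A|)>\beta.
\end{equation}
If a column of $A$ has more than $\Delta$ rows, then in polynomial time we can find a column whose deletion does not change $\tau$.
\end{lemma}

\begin{proof}
While some column splits at least two cells of $A$, add it to $A$. This preserves~\eqref{eq:rich}, which cannot hold when $|A|=\alpha$. So we stop with $|A|<\alpha$, and every column now splits at most one cell.

Let $Z$ be the set of rows not covered by $A$. Call a column \emph{outer} if it meets $Z$, and \emph{inner} otherwise. Since $\tau>\alpha$, no column contains $Z$. An outer column therefore splits $Z$, and it contains or avoids each of the other cells.

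For each of the at most $4^\alpha$ families of cells other than $Z$, mark a smallest set of inner columns that covers these cells. As $A$ is a candidate, such a set has fewer than $\alpha$ columns and can be found by exhaustive search. In any cover, the rows missed by its outer columns form a union of cells other than $Z$. Its inner columns can thus be replaced by the marked set for these cells. Hence deleting an unmarked inner column preserves $\tau$.

Such a column exists. Otherwise there are at most $\alpha4^\alpha$ inner columns. Two rows of the same cell other than $Z$ can differ only in inner columns, so $A$ would cover at most $\Delta$ rows.
\end{proof}

We repeat the following steps, always using the first one that applies.
\begin{enumerate}
\item If $\tau\le\alpha$, solve the instance by exhaustive search.
\item If a column is contained in another column, delete it.
\item If Lemma~\ref{lem:pre} applies to some $A$, delete the column it finds.
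\end{enumerate}
This takes polynomial time. If no step applies, we call the system \emph{reduced}.

For $\beta<2\alpha$, every single column of a reduced system satisfies~\eqref{eq:rich}, and so has at most $\Delta$ rows. A reduced yes-instance then has at most $\Delta k$ rows. Dynamic programming over sets of rows thus solves the case $\beta<2\alpha$ in time $2^{O(k)}n^{O(1)}$.

\subsection{The threshold $5\alpha/3$}

\begin{restated}{thm:p}
Hitting Set on $(\alpha,\beta)$-systems is in P if $\beta\le5\alpha/3$, and NP-hard otherwise.
\end{restated}

\begin{proof}
Let $\beta\le5\alpha/3$ and let $\Ff$ be reduced. An \emph{obstruction} consists of three columns and five rows that show distinct nonzero patterns on them. Greedily find a maximal collection of obstructions with pairwise disjoint sets of rows. Write $\alpha=3q+r$ with $0\le r\le2$. We claim that the collection has fewer than $(6\Delta+1)(q+2)$ members.

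Suppose not. Say that two obstructions conflict if a column of one contains a row of the other. Three columns contain at most $3\Delta$ rows, so the conflict graph has average degree at most $6\Delta$. Hence there are $q+2$ obstructions without conflicts. Let $A$ contain all columns of the first $q$. From the next one, add $r$ columns on which its rows show $\lfloor5r/3\rfloor$ nonzero patterns. For $r=2$ this is possible by the Sauer--Shelah lemma, since five patterns on three columns shatter a pair. A row of the last obstruction shows the zero pattern on $A$. Thus $\pi(A)\ge5q+\lfloor5r/3\rfloor+1>5\alpha/3$, a contradiction.

So the set $B$ of rows used by the collection has constant size. By maximality, the other rows form a $(3,5)$-system. Try all sets of at most $|B|$ columns that cover $B$, and cover the remaining rows optimally. This takes polynomial time, because Hitting Set on $(3,5)$-systems is in P~\cite[Theorem~2]{BKMN}.

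For hardness we start from Vertex Cover on graphs of maximum degree $3$, which is NP-hard~\cite{GJS}. As in~\cite{BKMN}, we subdivide every edge twice, which increases the optimum by the number of original edges. Let $A$ be a set of vertices of the new graph. Give each vertex of $A$ charge $1/2$ for every neighbor in $A$, plus $1$ if it has a neighbor outside $A$. The total charge is the number of nonzero patterns on $A$.

All charges are at most $3/2$, except that a vertex of degree $3$ with exactly two neighbors in $A$ has charge $2$. Let each such vertex pass $1/6$ to both of these neighbors. A subdivision vertex is adjacent to at most one vertex of degree $3$, so all charges are now at most $5/3$. Therefore the instance is an $(\alpha,\lfloor5\alpha/3\rfloor+1)$-system for every $\alpha$.
\end{proof}

\section{Hitting Set on $(\alpha,2\alpha)$-systems is FPT for $\alpha\ge4$}\label{sec:fpt}

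\begin{restated}{thm:fpt}
For every $\alpha\ge4$, Hitting Set on $(\alpha,2\alpha)$-systems is FPT.
\end{restated}

We may assume that $\Ff$ is reduced. For $\beta=2\alpha$, condition~\eqref{eq:rich} reads $\pi(A)>2|A|$. We thus have the following properties.
\begin{itemize}
\item[(P1)] No column contains another, and any four columns realize $0000$.
\item[(P2)] Three columns realize at most six patterns, and four columns at most eight, provided that one of them has more than $\Delta$ rows.
\end{itemize}

By trying all smaller values, we may assume $k=\tau$. The algorithm of~\cite{BG} gives a cover $Y$ of size $O(k\log k)$. For the analysis, fix a minimum cover $H=\{h_1,\dots,h_k\}$ that has as many columns in $Y$ as possible.

Our algorithm makes at most $f(k)$ \emph{guesses} about $H$, each among at most $f(k)\log n$ options. All sequences of guesses can be tried in FPT time, since $(\log n)^c\le c^{O(c)}n$. A branch is abandoned as soon as a step cannot be carried out, and its output is always verified. So it suffices to show that correct guesses lead to a cover of size at most $k$.

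\subsection{Regions and lists}

The cells of $Y$ are called \emph{regions}. Each region is contained in a column of $Y$. Any two regions are \emph{separated} by a column of $Y$, which contains one and avoids the other. A region is \emph{large} if it has more than $2\Delta$ rows. Two columns \emph{cross} on a region if they realize all four patterns on it.

\begin{lemma}\label{lem:cross}
Let $x,x'$ be columns.
\begin{enumerate}
\item[(a)] If they cross on a large region contained in $y\in Y$, then $x\setminus y=x'\setminus y$.
\item[(b)] There are at most two large regions that both columns split with traces that are neither equal nor complementary. If $R,R'$ are two such regions, then $x,x'$ cross on neither, and every pattern they realize is realized on $R\cup R'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The triple $(x,x',y)$ realizes $000$ and four patterns inside $y$. By (P2) it realizes at most one more. Both $x\setminus y$ and $x'\setminus y$ are nonempty by (P1), so they are equal.

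(b) On each such region, $(x,x')$ realizes at least three patterns. Two columns of $Y$ suffice to separate three regions pairwise, and together with $x,x'$ they would realize nine patterns. This contradicts (P2). If $y\in Y$ separates $R$ and $R'$, then $(x,x',y)$ realizes three patterns on $R$ and three others on $R'$. By (P2) it realizes no more.
\end{proof}

For each \emph{index} $i\in[k]$ we keep a list $L_i$ of columns with $h_i\in L_i$. Initially $L_i=X$. Whenever we learn a property of $h_i$, we remove from $L_i$ the columns that lack it. For a region $R$, the pair $(i,R)$ is \emph{fixed} if we have recorded the trace $h_i\cap R$, and \emph{open} otherwise. For an open pair we may also record an \emph{in-row}, which is a row of $R\cap h_i$, and an \emph{out-row}, which is a row of $R\setminus h_i$. We begin with three steps.

\begin{enumerate}
\item For each large region $R$, consider the graph that joins two columns if they cross on $R$. Let $y\in Y$ contain $R$. By Lemma~\ref{lem:cross}(a), columns in one component agree outside $y$. If $h_i$ and $h_j$, $i\ne j$, were in the same component, then $h_j$ would split $R$, so $h_j\notin Y$. We could replace $h_j$ by $y$, contrary to the choice of $H$. Number the components in binary. For all $i<j$, guess a position at which the numbers for $h_i$ and $h_j$ differ, and guess the two bits. From now on:
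\begin{itemize}
\item[(P3)] Columns from different lists do not cross on any large region.
\end{itemize}
\item Guess which regions each $h_i$ splits. Fix $(i,R)$ by guessing the trace if $R$ is not large or not split by $h_i$. For every other pair, pick a row of $R$, guess whether it lies in $h_i$, and record it as the in-row or the out-row. Also guess $\lfloor\log_2|R\cap h_i|\rfloor$ and $\lfloor\log_2|R\setminus h_i|\rfloor$.
\item Pick any $x\in L_i$. By Lemma~\ref{lem:cross}(b), it differs from $h_i$ on at most two regions. Guess these regions, and fix $(i,R)$ for all others.
\end{enumerate}

If $(i,R)$ is open, then $R$ is large and every column of $L_i$ splits $R$. Each index has at most two open pairs, and we call it \emph{double} if it has two. A double index has a \emph{type} in each of its two regions: $\tD$ if no in-row is recorded, $\tC$ if no out-row is recorded, and $\tN$ if both are recorded.

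Two columns of $L_i$ are \emph{independent} if, for every open pair $(i,R)$, their traces on $R$ are different and, when $i$ is double,
\begin{itemize}
\item the traces are disjoint if the type is $\tD$, and
\item the traces together cover $R$ if the type is $\tC$.
\end{itemize}
If the type is $\tN$, then the traces of independent columns are nested: they realize $11$ and $00$, and by Lemma~\ref{lem:cross}(b) they do not cross.

\begin{lemma}\label{lem:progress}
Given a column $x\in L_i$ that is not independent of $h_i$, a constant number of guesses lets us fix an open pair or record a missing in-row or out-row.
\end{lemma}

\begin{proof}
If $x\cap R=h_i\cap R$ for an open pair $(i,R)$, we fix this pair. Otherwise $i$ is double, and by Lemma~\ref{lem:cross}(b) the columns $x,h_i$ cross on neither of its regions.

Suppose that the condition for type $\tD$ fails on $R$. The two traces intersect and miss the out-row, so they are nested. Their sizes differ by a factor less than $2$, so $h_i$ contains at least half of $x\cap R$. For any collection of columns with this property, some row of $x\cap R$ lies in at least half of them. Hence we can greedily find $O(\log n)$ rows of $R$ that meet all such columns of $L_i$. We guess one that lies in $h_i$ and record it as the in-row. If the condition for type $\tC$ fails, the same argument applied to complements in $R$ gives an out-row.
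\end{proof}

The rest of the algorithm works in rounds. A round either produces a cover or ends with an application of Lemma~\ref{lem:progress}. There are at most $2k$ open pairs, so there are at most $4k+1$ rounds. We now describe one round.

\subsection{Local solutions}

For a region $R$, let $R^\circ$ be the set of rows of $R$ that lie in no fixed trace. Consider the indices $i$ for which $h_i\cap R$ is not a proper subset of any $h_j\cap R$. Among them, choose a minimal set $S_R$ whose columns in $H$ cover $R^\circ$. We guess all sets $S_R$. For $i\in S_R$ the pair $(i,R)$ is open. If $|S_R|\ge2$, then $h_i$ splits $R^\circ$ for all $i\in S_R$, and we restrict the lists accordingly.

A \emph{local solution} for $R$ is a choice of columns $x_i\in L_i$, $i\in S_R$, with two properties.
\begin{itemize}
\item[(L1)] The columns cover $R^\circ$. If $|S_R|\ge3$, their traces partition $R^\circ$.
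\item[(L2)] If at least two indices of $S_R$ have an in-row in $R$, let $i,j$ be the smallest two, taken in both orders. For every region $R'$ with $i\in S_{R'}$, the trace $x_i\cap R'$ is not a proper subset of $x_j\cap R'$.
\end{itemize}
If $|S_R|\ge2$, each column of a local solution has a \emph{private} row in $R^\circ$, which lies in none of the other columns. If $|S_R|\ge3$, any two of the columns therefore realize $10$, $01$, and $00$ on $R$. By (P3) they are disjoint on all of $R$. The same argument applies to the columns $h_i$, $i\in S_R$, by minimality of $S_R$. Hence $H$ gives a local solution for every region.

Let $G$ be the multigraph on the regions in which an index $i$ is an edge between $R$ and $R'\ne R$ if $i\in S_R\cap S_{R'}$. Every edge is a double index. A \emph{piece} is a vertex, a path, or a cycle of $G$; cycles of length two are allowed. A \emph{solution} of a piece consists of local solutions for its regions that agree on the edges of the piece. We prove the following lemma in \S\,\ref{sec:solver}.

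\begin{lemma}\label{lem:solver}
Given a piece and a sublist of each $L_i$, we can in FPT time find a solution of the piece within the sublists, or report that there is none.
\end{lemma}

\head{Pruning.}
Suppose that a vertex or cycle $Q$ of $G$ carries at most one end of an edge that does not belong to $Q$. If there is such an edge $e$, we keep in $L_e$ only the columns that occur in a solution of $Q$. In particular, $h_e$ is kept. We then delete the regions of $Q$ from $G$, and we repeat this as long as possible.

From now on, $G$, its edges, and its pieces refer to the pruned graph, which may be empty. Every region $R$ of $G$ has degree at least two, and so $|S_R|\ge2$.

\head{Packing.}
Let $r$ be the number of regions and $m=2r+k+5$. A \emph{packing} of a piece is a sequence of $m$ solutions with the following properties at each of its regions $R$. Here $x_i^t$ denotes the column of $i\in S_R$ in the $t$-th local solution for $R$.
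\begin{itemize}
\item For each $i\in S_R$, the columns $x_i^1,\dots,x_i^m$ are pairwise independent.
\item For all $i,j\in S_R$, possibly equal, the set of patterns that $(x_i^t,x_j^s)$ realizes on $R$ is the same for all $t<s$.
\end{itemize}
The reverse of a packing is a packing. If $i\in S_R$ has type $\tN$ in $R$, then its traces on $R$ strictly increase or strictly decrease along a packing.

By Ramsey's theorem, there is a number $M$, computable from $k$, such that any $M$ solutions with the first property contain a packing. For each piece we try to collect $M$ solutions greedily. We do so by applying Lemma~\ref{lem:solver} to the columns that are independent of all those already collected for the same index. If this fails, then some $h_i$ is not independent of a column collected for $i$, because $H$ is a solution of the piece. We guess that column, apply Lemma~\ref{lem:progress}, and start a new round.

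We may thus assume that we have a packing of every piece.

\subsection{The structure of $G$}

The packings place strong restrictions on the types of the edges.

\begin{lemma}\label{lem:structure}
(a) Every edge of $G$ has types $\tD\tD$ or $\tN\tN$. All fixed traces of a $\tD\tD$-edge are empty.

(b) If a region $R$ is incident to an $\tN\tN$-edge, then exactly two indices of $S_R$ have an in-row in $R$. For any packing of $R$, they can be named $i,j$ so that $R\subseteq x_i^{t+1}\cup x_j^t$ for all $t<m$.
\end{lemma}

The proof uses two auxiliary lemmas.

\begin{lemma}\label{lem:partner}
Let $R$ be a region of $G$, and let $i\in S_R$ be double and of type $\tN$ in $R$. Take a packing of $R$ in which the traces of $x^t=x_i^t$ on $R$ increase. Then there is a $j\in S_R\setminus\{i\}$ whose columns $v^t=x_j^t$ satisfy
\begin{equation}\label{eq:partner}
R\subseteq x^s\cup v^t\quad\text{and}\quad x^s\cap v^t\cap R\ne\emptyset\qquad\text{for all }t<s.
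\end{equation}
If $|S_R|\ge3$, then $j$ is double and of type $\tN$ in $R$, and no third index of $S_R$ has an in-row in $R$.
\end{lemma}

\begin{proof}
For $s\in[k]$, choose a row $\rho_s\in R\cap(x^{s+1}\setminus x^s)$. None of these rows lies in $x^1$. So each lies in a fixed trace or in another column of the first local solution. Two of them, $\rho_a$ and $\rho_b$ with $a<b$, are covered in this way by the same index $j\ne i$. Let $v$ be its column in the first local solution, or any column of $L_j$ if $(j,R)$ is fixed.

The pair $(x^{a+1},v)$ realizes $11$ on $\rho_a$, $01$ on $\rho_b$, and $10$ on a private row of $x^1$. By (P3), it covers $R$. If $(j,R)$ were fixed, $x^{a+1}$ would contain $R^\circ$, but it splits $R^\circ$. So $j\in S_R$ and $v=v^1$. Thus~\eqref{eq:partner} holds for one pair $t<s$, and hence for all.

Let $|S_R|\ge3$, so that the columns of each local solution are disjoint on $R$. Then $v^2\cap R\subseteq R\setminus x^2\subseteq v^1$. Since $v^2\not\subseteq v^1$ by (P1), the index $j$ has a second open pair. Two nested traces that split $R$ are not disjoint and do not cover $R$, so the type of $j$ in $R$ is $\tN$. An in-row of a third index would lie in neither $x^2$ nor $v^1$, contradicting~\eqref{eq:partner}.
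\end{proof}

\begin{lemma}\label{lem:overlap}
Let $x,x',v$ be columns that split a large region $R$. Suppose that $x\cap R\subsetneq x'\cap R$, that $R\subseteq x\cup v$, and that $x\cap v\cap R\ne\emptyset$. Then $(x,x',v)$ realizes $110,111,011,001$ on $R$. Moreover $x'\setminus x\subseteq v$, also outside $R$.
\end{lemma}

\begin{proof}
Within $R$, the four patterns appear on $R\setminus v$, on $x\cap v$, on $x'\setminus x$, and on $R\setminus x'$. By (P1), the triple also realizes $000$ and one of $100,101$. Since $x$ or $v$ has more than $\Delta$ rows, (P2) excludes $010$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:structure}]
Let $i$ be an edge between $R$ and $R'$, and let $x^1,\dots,x^m$ be its columns in a packing of $R$. We go through the types, listing the type in $R$ first.

\emph{Types $\tD\tD$.} The pair $(x^1,x^2)$ does not realize $11$ on $R\cup R'$. By Lemma~\ref{lem:cross}(b), it realizes $11$ nowhere. So the fixed traces of $i$ are empty.

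\emph{Types $\tC\tC$.} In the same way, $(x^1,x^2)$ realizes $00$ nowhere. This contradicts (P1).

\emph{Types $\tC\tD$.} The triple $(x^1,x^2,x^3)$ realizes $011,101,110$ on $R$, and $100,010,001$ on $R'$, and also $000$. Since $x^1$ and $x^2$ cover the large region $R$, this contradicts (P2).

In the remaining cases $i$ has type $\tN$ in $R$. We reverse the packing if necessary, and take $j$ and $v^t$ from Lemma~\ref{lem:partner}.

\emph{Types $\tN\tC$.} The sets $W^s=R'\setminus x^s$ are pairwise disjoint, and each of them meets $(R')^\circ$. For $s=2,3,4$, Lemma~\ref{lem:overlap} gives $W^s\subseteq x^{s+1}\setminus x^s\subseteq v^1$. So $v^1$ meets $(R')^\circ$. Hence $(j,R')$ is open, and $v^1$ misses some row of $R'$. On this row and on $W^2,W^3,W^4$, the triple $(x^2,x^3,v^1)$ realizes $110,011,101,111$. By Lemma~\ref{lem:overlap}, it also realizes four nonzero patterns on $R$. Adding a column of $Y$ that separates $R$ and $R'$ gives eight nonzero patterns. This contradicts (P1) and (P2).

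We now know that no edge has type $\tC$ at either end. It follows that $j$ is double and of type $\tN$ in $R$ also when $|S_R|=2$. Indeed, in that case $j$ is an edge, because $R$ has degree at least two. Its type in $R$ is not $\tD$, because $v^1$ and $v^2$ both contain $R\setminus x^3$. So in every case, $i$ and $j$ are exactly the indices of $S_R$ with an in-row in $R$. Together with~\eqref{eq:partner}, this proves (b); if the packing was reversed, the two names are exchanged. It also shows that (L2) applies to $i$ and $j$.

\emph{Types $\tN\tD$.} Put $W=(x^3\cup x^4)\cap R'$. We show that $W\subseteq v^3$. Then $x^3\cap R'$ is a proper subset of $v^3\cap R'$, contradicting (L2). Note that $W\subseteq(x^3\setminus x^2)\cup(x^4\setminus x^3)$.

If the traces of $v^t$ on $R$ increase, then $v^3\cap R\supseteq v^1\cap R$. Lemma~\ref{lem:overlap} thus applies to $(x^2,x^3,v^3)$ and $(x^3,x^4,v^3)$, and gives $W\subseteq v^3$.

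If they decrease, we apply the lemma to $(x^2,x^3,v^1)$ and $(x^3,x^4,v^1)$, and get $W\subseteq v^1$. We also apply it to $(v^3,v^1,x^4)$ and $(v^3,v^1,x^5)$, and get $v^1\setminus v^3\subseteq x^4\cap x^5$. The last set avoids $R'$, so again $W\subseteq v^3$.
\end{proof}

\subsection{Assembling a cover}

Consider the subgraph of $G$ formed by all its regions and the $\tN\tN$-edges. By Lemma~\ref{lem:structure}(b), its components are single vertices, paths, and cycles. We cover them separately. A single vertex is covered by one \emph{extra} column, taken from $Y$.

Now let $R_1,\dots,R_\ell$, with $\ell\ge2$, be the regions of a path or cycle, in order. Let $i_{a-1}$ and $i_a$ be the two indices of $S_{R_a}$ with an in-row in $R_a$, where $i_a$ is the edge from $R_a$ to $R_{a+1}$ for $1\le a<\ell$. On a cycle we have $i_0=i_\ell$. On a path, $i_0$ and $i_\ell$ are not edges of $G$, since an edge with an in-row is an $\tN\tN$-edge. In particular they are distinct.

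Take the packing of this piece and put $t_0=\ell+1$. By Lemma~\ref{lem:structure}(b), we can successively choose $t_a\in\{t_{a-1}-1,t_{a-1}+1\}$ such that
\[
R_a\subseteq x_{i_{a-1}}^{t_{a-1}}\cup x_{i_a}^{t_a}\qquad(a=1,\dots,\ell).
\]
All $t_a$ lie in $[m]$, and we take these $\ell+1$ columns. On a path, this is one column for each of the indices $i_0,\dots,i_\ell$. On a cycle, $i_0$ receives two columns, and we count one of them as extra.

The $\tD\tD$-edges receive no column. Every other index that belongs to $S_R$ for a region $R$ of $G$, and has no column yet, receives an arbitrary column of its list. Next we treat the pruned pieces in reverse order of deletion. When we reach a piece $Q$, the only index of its sets $S_R$ that already has a column is its outgoing edge $e$, if there is one. By the way $L_e$ was restricted, this column extends to a solution of $Q$, and we take that solution. Finally, indices in no $S_R$ receive arbitrary columns of their lists.

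All sets $R^\circ$ are now covered. So are all fixed traces, because every index other than a $\tD\tD$-edge has a column from its list, and $\tD\tD$-edges have only empty fixed traces. We thus have a cover.

Let $c$ be the number of components that are single vertices or cycles. We used $c$ extra columns. None of these components can be pruned, so each carries at least two ends of $\tD\tD$-edges. Hence there are at least $c$ such edges, and the cover has at most $k-c+c=k$ columns.

\subsection{Solving a piece}\label{sec:solver}

\begin{proof}[Proof of Lemma~\ref{lem:solver}]
On a path, we move from one end to the other and compute for each edge the columns that extend to the regions already passed. On a cycle, we first try all columns for one edge. It therefore suffices to treat a single region $R$ with given sublists, and we may assume $|S_R|\ge3$.

Try all admissible columns for the two indices in (L2), or for one arbitrary index if (L2) is vacuous. Let $Z\subsetneq R^\circ$ be the part they leave uncovered. For each other $i\in S_R$, let $\Tt_i$ be the family of those traces of its sublist on $R^\circ$ that lie within $Z$. We must partition $Z$ using one set from each $\Tt_i$. These sets are nonempty and all miss a common row of $R^\circ$. By (P3), sets from different families are therefore nested or disjoint.

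For a set $I$ of indices and $\theta\le n$, let $\Tt(I,\theta)$ consist of the sets of size at most $\theta$ in the families $\Tt_i$, $i\in I$. A \emph{block} of $\Tt(I,\theta)$ is the union of a connected component of its intersection graph. We use dynamic programming over the triples $(B,I,\theta)$ such that $B$ is $Z$ or a block of some $\Tt(I',\theta')$, and every set of $\Tt(I,\theta)$ is contained in $B$ or disjoint from it. There are at most $4^kn^{O(1)}$ such triples. A triple is \emph{feasible} if $B$ can be partitioned using one set of size at most $\theta$ from each $\Tt_i$, $i\in I$. Our task is the case in which $B=Z$, $\theta=n$, and $I$ contains all remaining indices.

To decide feasibility, try all $i\in I$ and all $W\in\Tt_i$ with $W\subseteq B$ and $|W|\le\theta$ as a largest part. Every set of $\Tt(I\setminus\{i\},|W|)$ is contained in $W$ or disjoint from it. It is hence also contained in $B\setminus W$ or disjoint from it. So the choice succeeds if and only if $B\setminus W$ is a union of blocks $B_1,\dots,B_q$ of this family, and $I\setminus\{i\}$ has a partition into nonempty sets $I_1,\dots,I_q$ for which all triples $(B_a,I_a,|W|)$ are feasible. Here $q=0$ is allowed. Each triple is thus decided in time $k^{O(k)}n^{O(1)}$.
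\end{proof}

This completes the proof of Theorem~\ref{thm:fpt}, and with it the proof of Theorem~\ref{thm:main}.

\appendix
\section{$W[2]$-hardness for slowly growing VC-dimension}\label{app}

\begin{restated}{thm:w2}
For every computable, nondecreasing, unbounded function $g$, Hitting Set on instances with $VC(\Ff)\le g(k)$ is $W[2]$-hard.
\end{restated}

We replace each set by many pseudorandom supersets, obtained from norm graphs. Algebraic graphs of this kind were used for parameterized reductions by Lin~\cite{Lin}. Let $q$ be a prime, let $Q=q^t$, and let $N\colon\mathbb F_Q\to\mathbb F_q$ be the norm. We need two known facts about distinct elements $a_1,\dots,a_r\in\mathbb F_Q$.
\begin{itemize}
\item If $r=t$, then at most $t!$ elements $y$ satisfy $N(y+a_i)=1$ for all $i$~\cite{KRS}.
\item If $\psi_1,\dots,\psi_r$ are multiplicative characters of $\mathbb F_Q$, not all trivial, then the sum of $\prod_i\psi_i(y+a_i)$ over $y\notin\{-a_1,\dots,-a_r\}$ has absolute value at most $(r-1)\sqrt Q+r$. This is Weil's bound~\cite[Theorem~5.41]{LN}, with at most $r$ terms omitted from the sum.
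\end{itemize}

\begin{proof}
Let $(X,\Cc)$ and $k\ge1$ be an arbitrary instance. Put $t=6k$, and let $q\ge3$ be the least prime with $(q-1)^k\ge n$. Then $Q\le2^{O(k)}n^6$.

For $1\le r\le2k$, distinct $a_i$, and any $b_i\in\mathbb F_q^*$, the equations $N(y+a_i)=b_i$, $i\in[r]$, have a common solution. Indeed, expand the indicator of each equation in the characters of $\mathbb F_q^*$. Since $N$ is surjective, Weil's bound shows that the number of solutions is at least
\[
\frac{Q-r}{(q-1)^r}-(r-1)\sqrt Q-r\ \ge\ q^{4k}-rq^{3k}\ >\ 0.
\]

Identify $X$ with a subset of $\mathbb F_Q$, and choose distinct $c_1,\dots,c_k\in\mathbb F_Q\setminus X$. Give the sets $B\in\Cc$ distinct codes in $(\mathbb F_q^*)^k$. For each $y\in\mathbb F_Q$ such that $(N(y+c_1),\dots,N(y+c_k))$ is the code of a set $B$, the new system contains the set
\[
B_y=B\cup\{x\in X\mid N(y+x)\ne1\}.
\]
Every hitting set of $\Cc$ hits all new sets. Conversely, suppose that $H\subseteq X$ has at most $k$ elements and misses $B\in\Cc$. Some $y$ produces the code of $B$ and satisfies $N(y+x)=1$ for all $x\in H$, so $H$ misses $B_y$. The two instances are thus equivalent.

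Any $t$ elements are missed simultaneously by at most $t!$ new sets. If $t+s$ elements are shattered, it follows that $2^s\le t!$. Hence the VC-dimension is at most $d=t+\log_2t!$.

Finally, find $k'\ge k$ with $g(k')\ge d$, and add $k'-k$ new elements, each forming a singleton set. A new element lies in no shattered pair, so the VC-dimension stays at most $d$. The result is an equivalent instance with parameter $k'$ and VC-dimension at most $g(k')$.
\end{proof}

\end{document}
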